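\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\CS}{\operatorname{CS}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Donaldson invariants and infinite cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Donaldson invariants of a smooth closed $4$-manifold $X$ by means of an infinite cyclic cover $\tilde X\to X$. On the classes that come from the torsion of the module $H_2(\tilde X)$, these invariants are governed by the sign of $\chi(X)+\sigma(X)$. For admissible bundles, they vanish in all degrees if this number is negative, and they are unchanged by all cork twists if it is zero. We also prove that $\chi+\sigma\ge 0$ for every closed symplectic $4$-manifold whose symplectic class is a sum of products of classes of degree one.
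\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a smooth closed connected oriented $4$-manifold with $b^+(X)>1$. The deformations of an instanton $A$ on an $SO(3)$ bundle $P\to X$ are described by the elliptic complex
\[
0\to\Omega^0(X,\ad P)\xrightarrow{\;d_A\;}\Omega^1(X,\ad P)\xrightarrow{\;d_A^+\;}\Omega^+(X,\ad P)\to 0 .
\]
According to the index theorem, the moduli space of instantons of charge $\kappa=-p_1(P)/4$ has dimension
\[
8\kappa+d(X),\qquad\text{where}\quad d(X)=-\tfrac32\,(\chi(X)+\sigma(X)).
\]
For each $w\in H^2(X;\Z)$, the moduli spaces with $w_2(P)=w \pmod 2$ define the Donaldson invariant
\[
D^w_X:\ \A(X)=\operatorname{Sym}^*(H_0(X)\oplus H_2(X))\otimes\Lambda^*H_1(X)\longrightarrow\C ;
\]
see \cite{km:structure}. Here homology has complex coefficients, $H_k(X)$ is placed in degree $4-k$, and the class of a point is denoted by $x$. Since the charge of an instanton is non-negative, $D^w_X$ vanishes in degrees less than $d(X)$, and in degree $d(X)$ it only counts flat connections.

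This paper shows that, when $X$ has an infinite cyclic cover, these two elementary facts have consequences in all degrees. The starting point is the work of Mrowka, Ruberman and Saveliev \cite{mrs}, where the torsion in the homology of the cover controls the index of the de Rham complex on a periodic end. The same torsion turns out to single out the classes on which the Donaldson invariants can be controlled. The idea of letting energy accumulate along a periodic end is due to Taubes \cite{taubes:periodic}. Lefschetz numbers on Floer homology were used to study manifolds with $b_1>0$ in \cite{rs,froyshov:monopole,lrs}.

Let $\xi\in H^1(X;\Z)$ be a primitive class and $\tilde X\to X$ the corresponding cover. A connected oriented hypersurface $Y\subset X$ dual to $\xi$ will be called a \emph{cross-section}. Denote by $T(\xi)\subset H_2(X)$ the image of the torsion submodule of the $\C[t,t^{-1}]$ module $H_2(\tilde X)$, and by $\A(\xi)\subset\A(X)$ the subalgebra generated by $x$ and $T(\xi)$. The space $T(\xi)$ contains the Poincar\'e duals of all products $\xi\cup\eta$ with $\eta\in H^1(X)$. We call $w$ \emph{admissible} for $\xi$ if $w\cup\xi\cup\eta$ is odd for some $\eta\in H^1(X;\Z)$.

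\begin{theorem}\label{T:one}
Suppose that $\chi(X)+\sigma(X)<0$ and that $w$ is admissible for $\xi$. Then $D^w_X$ vanishes identically on $\A(\xi)$. More generally, if $Y$ is a cross-section, then $D^w_X(zu)=0$ for all $z\in\A(\xi)$ and all $u\in\A(X-Y)$ of degree less than $d(X)$.
\end{theorem}

Theorem \ref{T:one} is proved in Section \ref{S:vanish}.

The borderline case $\chi+\sigma=0$ includes all mapping tori and, more generally, all manifolds for which $H_*(\tilde X)$ is finite dimensional, as in \cite{mrs}. We say that $X'$ is a \emph{cork twist} of $X$ if it is obtained by replacing a compact contractible codimension zero submanifold $C\subset X$ with a contractible manifold $C'$ having the same boundary. The identification $X/C=X'/C'$ matches the cohomology rings of $X$ and $X'$, their homology orientations, and the spaces $T(\xi)$. Any two homeomorphic closed simply connected smooth $4$-manifolds differ by a cork twist \cite{cfhs,matveyev}, so Donaldson invariants are in general very sensitive to this operation. In the borderline case they behave differently.

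\begin{theorem}\label{T:two}
Suppose that $\chi(X)+\sigma(X)=0$ and that $w$ is admissible for $\xi$. Then $D^w_X=D^w_{X'}$ on $\A(\xi)$ for every cork twist $X'$ of $X$.
\end{theorem}

The invariants in this theorem count instantons of arbitrarily large charge, and they can be non-zero; see Example \ref{E:product}. The proof is given in Section \ref{S:cork}.

For a complex surface, $(\chi+\sigma)/4$ is the holomorphic Euler characteristic. Green and Lazarsfeld \cite{gl} deduced from their generic vanishing theorem that the canonical bundle of a compact K\"ahler manifold of maximal Albanese dimension has non-negative Euler characteristic. In Section \ref{S:symp}, we combine abelian covers with results of Mu\~noz \cite{munoz:ring} and Sivek \cite{sivek} to prove a symplectic counterpart.

\begin{theorem}\label{T:three}
Let $(X,\omega)$ be a closed connected symplectic $4$-manifold. Suppose that, on $X$ or on one of its finite covers, the class $[\omega]$ lies in the image of the cup product $\Lambda^2H^1\to H^2$ with real coefficients. Then
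\[
\chi(X)+\sigma(X)\ge 0,\qquad\text{that is,}\qquad b^+(X)\ge b_1(X)-1 .
\]
\end{theorem}

The last section extends the first two theorems to sums of cup products, under a simple type assumption, and gives examples showing that the bounds in Theorems \ref{T:one} and \ref{T:three} are sharp.

Finally, we point out what is left open. Gompf conjectured that $\chi\ge0$ for closed symplectic $4$-manifolds other than ruled surfaces and their blow-ups; see \cite[Problem 4.90]{k3} and \cite{jo-park}. Together with Taubes' inequality $2\chi+3\sigma\ge0$ for minimal manifolds \cite{taubes:swgr}, this would imply that $\chi+\sigma\ge0$ whenever $b^+>1$. We prove this consequence only under the above hypothesis on $[\omega]$, and we do not prove the conjecture itself. It would be interesting to know whether Theorems \ref{T:one} and \ref{T:two} hold with $T(\xi)$ replaced by all of $H_2(X)$, and whether Theorem \ref{T:two} holds for all $X'$ homeomorphic to $X$.


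\section{The vanishing theorem}\label{S:vanish}
In this section, we prove Theorem \ref{T:one} by expressing the invariants in question as traces of nilpotent operators.

\subsection{Floer homology of a cross-section}
Cut $X$ open along a cross-section $Y$ to obtain a connected cobordism $W$ from $Y$ to itself. By admissibility, $w$ is odd on a surface in $Y$ dual to some $\eta|_Y$. Therefore, the $U(2)$ bundle on $Y$ with $c_1=w|_Y$ has no reducible projectively flat connections, and its instanton Floer homology $I(Y)$ is defined. This is a finite dimensional $\Z/2$ graded complex vector space. Its chain complex is generated by the finitely many critical points of $\CS+f$, where $\CS$ is the Chern--Simons functional and $f$ is a generic holonomy perturbation. We fix $f$ and a metric on $Y$ once and for all.

We will use the standard formal properties of this theory; see \cite{bd,donaldson:floer} and \cite[Section 7]{km:sutures}. A cobordism $V$ from $Y$ to itself, equipped with an extension of the bundle and a homology orientation, gives maps $\Psi(V,z):I(Y)\to I(Y)$ which depend linearly on $z\in\A(V)$. They are defined by cutting down the moduli spaces of dimension $\deg z$ on $V$ with cylindrical ends attached. We write $\Psi(V)=\Psi(V,1)$. All of our cobordisms will inherit their bundles from $X$ and their homology orientations from that of $W$. For homogeneous $z$ and $z'$,
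\begin{equation}\label{E:compose}
\Psi(V\cup V',zz')=\pm\,\Psi(V',z')\,\Psi(V,z),
\end{equation}
with the plus sign when the degrees are even. The gluing theorem for the splitting $X=W\cup([0,1]\times Y)$ expresses the closed invariant as a supertrace,
\begin{equation}\label{E:trace}
D^w_X(z)=c\cdot\Str\Psi(W,z),\qquad z\in\A(W),
\end{equation}
where the constant $c\neq0$ depends only on conventions.

\subsection{Index and charge}
Let $A$ be a connection on a cobordism $V$ as above, asymptotic to critical points over the two ends. Its charge is
\[
\kappa(A)=\frac1{8\pi^2}\int\left(|F_A^-|^2-|F_A^+|^2\right),
\]
where $F_A$ is the traceless part of the curvature. We normalize $\CS$ so that the charge of a connection on a cylinder is the drop of $\CS$ along it.

By a \emph{solution} we mean a solution of the perturbed equations used to define $\Psi$. A solution is a downward gradient line of $\CS+f$ over the ends, and it is anti-self-dual over $V$ away from collars of the boundary. Over the collars, the perturbation is cut off, and an arbitrarily small term is added for transversality; see \cite[Section 3]{km:unknot}. In particular, $|F_A^+|$ is bounded there by a constant independent of $A$ and $V$.

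\begin{lemma}\label{L:index}
Let $\hat V$ be the closed manifold obtained by identifying the two boundary components of $V$. There is a constant $c_0$, independent of $V$, such that
\[
|\ind A-8\kappa(A)-d(\hat V)|\le c_0
\]
for all connections $A$ as above, and $\kappa(A)\ge-c_0$ for all solutions.
\end{lemma}

\begin{proof}
For each pair $\alpha,\beta$ of critical points, fix a connection $B_{\beta\alpha}$ on $\R\times Y$ running from $\beta$ to $\alpha$. If $A$ runs from $\alpha$ to $\beta$, splice it with $B_{\beta\alpha}$ to obtain a connection on $\hat V$. Both index and charge are additive, hence
\[
\ind A+\ind B_{\beta\alpha}=8\kappa(A)+8\kappa(B_{\beta\alpha})+d(\hat V).
\]
There are finitely many pairs $\alpha,\beta$, so the first inequality follows.

If $A$ is a solution, $\CS+f$ does not increase along the ends, so each end contributes at least $-2\sup|f|$ to $\kappa(A)$. The contribution of the collars is bounded from below because $|F^+_A|$ is bounded, and that of the rest of $V$ is non-negative.
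\end{proof}

Let $Y_j\subset\tilde X$, $j\in\Z$, be the consecutive lifts of $Y$, and let $W_{[i,j]}$ be the part of $\tilde X$ between $Y_i$ and $Y_j$. Given a class $a$ on $Y$ or on $W$, we write $a_j$ for its copy on $Y_j$ or on $W_{[j,j+1]}$.

\begin{proposition}\label{P:nil}
If $u\in\A(W)$ is homogeneous of degree less than $d(X)$, then $\Psi(W,u)$ is nilpotent.
\end{proposition}

\begin{proof}
By \eqref{E:compose}, we have $\Psi(W,u)^n=\pm\Psi(W_{[0,n]},u_0\cdots u_{n-1})$. If this map is not zero, there is a solution on $W_{[0,n]}$ of index $n\deg u$. Closing up $W_{[0,n]}$ gives an $n$-fold cover of $X$, so Lemma \ref{L:index} implies that
\[
n\deg u\;\ge\; n\,d(X)-9c_0 .
\]
This is impossible for large $n$.
\end{proof}

\subsection{Torsion classes}
Inserting further classes in every period of $\tilde X$ would destroy the above estimate. However, torsion classes can be moved out of the way. Let $H\subset H_2(Y)$ be the subspace of the classes $a$ for which $a_0\in H_2(\tilde X)$ is a torsion element.

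\begin{lemma}\label{L:torsion}
The image of $H$ in $H_2(X)$ is $T(\xi)$, and it contains the duals of all products $\xi\cup\eta$. There are an integer $m\ge1$ and a linear map $S:H\to H$ such that $a_1=(Sa)_0$ in $H_2(W_{[-m,m]})$ for all $a\in H$.
\end{lemma}

\begin{proof}
The module $H_2(\tilde X)$ is finitely generated over $\C[t,t^{-1}]$, so its torsion submodule is finite dimensional over $\C$. This submodule is therefore carried by a compact subset of $\tilde X$, and hence by every translate of that subset; compare Milnor \cite{milnor}. Thus every torsion class has representatives on both sides of $Y_0$. By the Mayer--Vietoris sequence, it comes from $H_2(Y_0)$. This shows that $H$ maps onto $T(\xi)$.

If $a$ is dual in $Y$ to $\eta|_Y$, then the relative cycle in $W$ dual to $\eta|_W$ is a homology between $a_0$ and $a_1$. Hence $(t-1)a_0=0$ and $a\in H$.

Finally, let $a$ run over a basis of $H$. The class $a_1=t\,a_0$ is torsion, so it equals $(Sa)_0$ in $H_2(\tilde X)$ for some $Sa\in H$. These finitely many homologies are supported in $W_{[-m,m]}$ for some $m$.
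\end{proof}

Extend $S$ to an endomorphism of the algebra $\C[x]\otimes\operatorname{Sym}^*H$ by setting $Sx=x$. Applying translates of Lemma \ref{L:torsion} repeatedly, we see that every $z$ in this algebra satisfies
\begin{equation}\label{E:move}
z_j=(S^{j-m}z)_m\quad\text{in }\A(W_{[0,n]})\qquad\text{for } m\le j\le n-m .
\end{equation}

\subsection{Proof of Theorem \ref{T:one}}\label{S:proof1}
We may assume that $z$ and $u$ are homogeneous. By Lemma \ref{L:torsion}, we may lift $z$ to $\C[x]\otimes\operatorname{Sym}^*H$ and view it as an element of $\A(W)$ supported on the incoming boundary. For $n>2m$,
\[
\Psi(W,zu)^n=\pm\,\Psi(W_{[0,n]},\,z_0\cdots z_{n-1}\,u_0\cdots u_{n-1}).
\]
Use \eqref{E:move} to move all the factors $z_j$ with $m\le j\le n-m$ to $Y_m$, and regard them as classes on $W_{[0,m]}$. The only factors that remain on $W_{[m,n-m]}$ are the $u_j$. Cutting along $Y_m$ and $Y_{n-m}$, we obtain
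\[
\Psi(W,zu)^n=\Phi_n\;\Psi(W,u)^{n-2m}\;\Phi_n'
\]
for some endomorphisms $\Phi_n$ and $\Phi'_n$ of $I(Y)$. By Proposition \ref{P:nil}, the right hand side vanishes for large $n$. Therefore, $\Psi(W,zu)$ is nilpotent. Since it is homogeneous for the $\Z/2$ grading, its supertrace is zero, and the theorem follows from \eqref{E:trace}. \qed


\section{Cork twists}\label{S:cork}
From now until the end of this section, $d(X)=0$ and $X'$ is obtained from $X$ by replacing $C^0=C$ with $C^1=C'$. Their common boundary is a homology sphere $Z$. Represent $\xi$ by a map to the circle which is constant near $C$, and make a regular level set connected by the usual tubing argument in $X-C$. This gives a cross-section $Y$ disjoint from $C$. Cutting $X$ and $X'$ along $Y$, we obtain cobordisms
\[
W^0=U\cup_Z C^0\qquad\text{and}\qquad W^1=U\cup_Z C^1 .
\]
We will show that the maps they induce differ by a nilpotent operator.

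\subsection{The energy gap}
The $SO(3)$ bundle is trivial over $Z$, $C^0$ and $C^1$. Choose a small holonomy perturbation $f_Z$ on $Z$, and perturbations on collars of $\partial C^0$ and $\partial C^1$, which vanish on reducible connections and make all critical points non-degenerate and all irreducible solutions regular; see \cite[Chapter 5]{donaldson:floer} and \cite{froyshov:ym}. The only reducible critical point on $Z$ is the trivial connection $\theta$. The only reducible solution on $C^0$ or $C^1$, with a cylindrical end attached, is trivial as well. It is unobstructed and has index $-3$.

The following lemma is a version of the strict monotonicity of the Chern--Simons filtration under simply connected cobordisms, used by Daemi \cite{daemi} and by Nozaki, Sato and Taniguchi \cite{nst}.

\begin{lemma}\label{L:gap}
There is $\delta>0$ such that, for all sufficiently small perturbations, every solution on $C^0$ or $C^1$ with irreducible limit has charge at least $2\delta$.
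\end{lemma}

\begin{proof}
Otherwise there are perturbations tending to zero and solutions $A_i$, say on $C^0$, with irreducible limits $\gamma_i$ and with $\limsup\kappa(A_i)\le0$. Up to an error tending to zero, $\kappa(A_i)$ is the sum of two non-negative terms: the integral of $|F_{A_i}|^2/8\pi^2$ over $C^0$, and the drop of the perturbed Chern--Simons functional along the end. Both terms must therefore tend to zero. It follows that the $L^2$ norm of $F_{A_i}$ tends to zero over $C^0$ and, uniformly in $s$, over the segments $[s,s+1]\times Z$ of the end.

By Uhlenbeck's compactness theorem, the $L^2$ distance from the gauge equivalence class of $A_i|_{\{s\}\times Z}$ to the moduli space of flat connections on $Z$ tends to zero uniformly in $s$. At $s=0$ these classes converge to $\theta$, because $C^0$ is simply connected. Since $H^1(Z;\R)=0$, the connection $\theta$ is non-degenerate, and in particular isolated among flat connections. By continuity in $s$, the restrictions converge to $\theta$ uniformly in $s$, and so $\gamma_i\to\theta$. But non-degeneracy also implies that $\theta$ is the only critical point in a fixed neighborhood of $\theta$ once the perturbation is small. This is a contradiction.
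\end{proof}

We fix the perturbations so small that Lemma \ref{L:gap} applies and that, in addition, an end modeled on $Z$ together with its collar contributes at least $-\delta$ to the charge of any solution. This is possible by the proof of Lemma \ref{L:index}.

\subsection{Twisting many corks}
Let $U_n$ be the union of $n$ consecutive copies of $U$. Its boundary consists of two copies of $Y$ and $n$ copies of $Z$. For $\ep\in\{0,1\}^n$, let $W^{\ep}$ be obtained by filling in the $i$-th copy of $Z$ with $C^{\ep_i}$, and let $|\ep|=\ep_1+\dots+\ep_n$.

\begin{proposition}\label{P:cork}
The operator $\Psi(W^0)-\Psi(W^1)$ is nilpotent.
\end{proposition}

\begin{proof}
By \eqref{E:compose}, its $n$-th power equals $\sum_\ep(-1)^{|\ep|}\,\Psi(W^\ep)$. We will compute all of these maps using metrics with long necks along the copies of $Z$, the perturbation $f_Z$ on the necks, and the same generic data on $U_n$.

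As the necks are stretched, a sequence of index zero solutions on $W^\ep$ converges, up to a subsequence, to a solution on $U_n$, solutions on the $C^{\ep_i}$, chains of non-constant gradient lines, and bubbles. The total index is the sum of the indices of these pieces, plus $3$ for each junction at $\theta$, plus $8$ for each unit of bubbled charge. The solution on $U_n$ is irreducible because its limits on $Y$ are, so its index is non-negative. Each gradient line has positive index. A solution on $C^{\ep_i}$ is either irreducible, of non-negative index, or trivial, in which case its index $-3$ cancels against the adjacent junction.

Since the total is zero, there are no bubbles and no gradient lines, and the solution on $U_n$ has index zero. Moreover, each $C^{\ep_i}$ carries either the trivial connection or an index zero solution with irreducible limit. Conversely, every such configuration glues to a unique solution when the necks are long \cite[Chapter 4]{donaldson:floer}. At a junction at $\theta$, the gluing parameter is absorbed by the stabilizer of the trivial connection on $C^{\ep_i}$.

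For an irreducible critical point $\gamma$ on $Z$, let $\nu^0(\gamma)$ and $\nu^1(\gamma)$ be the signed counts of index zero solutions on $C^0$ and $C^1$ with limit $\gamma$. Set $\nu^0(\theta)=\nu^1(\theta)=1$; the trivial connections count with the same sign because the homology orientations of $W^0$ and $W^1$ have been matched. The coefficient between critical points $\alpha$ and $\beta$ of the chain map defining $\Psi(W^\ep)$ is then
\[
\sum_{\gamma_1,\dots,\gamma_n}N(\alpha,\beta;\gamma_1,\dots,\gamma_n)\;\prod_{i=1}^n\nu^{\ep_i}(\gamma_i),
\]
where $N$ is the signed count of index zero solutions on $U_n$ with the indicated limits. The alternating sum of these coefficients over $\ep$ equals
\begin{equation}\label{E:sum}
\sum_{\gamma_1,\dots,\gamma_n}N(\alpha,\beta;\gamma_1,\dots,\gamma_n)\;\prod_{i=1}^n\left(\nu^0(\gamma_i)-\nu^1(\gamma_i)\right).
\end{equation}

Suppose that some term of \eqref{E:sum} is not zero. Then all of its $\gamma_i$ are irreducible, and each is the limit of an index zero solution on $C^0$ or $C^1$. By Lemma \ref{L:gap}, each of these solutions has charge at least $2\delta$. There is also an index zero solution on $U_n$ with matching limits, and its charge is at least $-c_0-n\delta$. Splicing these together gives a connection $A$ on one of the $W^\ep$ with
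\[
\ind A=0\qquad\text{and}\qquad\kappa(A)\ge n\delta-c_0 .
\]
The closed-up manifold has $d=n\,d(X)=0$, so Lemma \ref{L:index} gives $8\kappa(A)\le c_0$. These inequalities are incompatible for large $n$. Thus \eqref{E:sum} vanishes for large $n$.
\end{proof}

\subsection{Proof of Theorem \ref{T:two}}
Let $z\in\C[x]\otimes\operatorname{Sym}^*H$ be homogeneous, and let $\Delta=\Psi(W^0,z)-\Psi(W^1,z)$. Then
\[
\Delta^n=\sum_\ep(-1)^{|\ep|}\,\Psi(W^\ep,z_0\cdots z_{n-1}).
\]
The inclusion $U_n\to W^\ep$ is an isomorphism on $H_0$ and $H_2$ for every $\ep$, so the relations \eqref{E:move} hold in all of the $W^\ep$ at once. Move the factors $z_j$ as in Section \ref{S:proof1}, and sum separately over the first $m$, the middle $n-2m$, and the last $m$ entries of $\ep$. This gives
\[
\Delta^n=\Phi_n\left(\Psi(W^0)-\Psi(W^1)\right)^{n-2m}\Phi'_n
\]
for some endomorphisms $\Phi_n$ and $\Phi'_n$. By Proposition \ref{P:cork}, the operator $\Delta$ is nilpotent. It now follows from \eqref{E:trace} that $D^w_X(z)-D^w_{X'}(z)=c\cdot\Str\Delta=0$. \qed


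\section{The symplectic inequality}\label{S:symp}
To prove Theorem \ref{T:three}, we again play the growth of $d$ in covers against the much slower growth of the surfaces dual to cup products. Throughout this section, $M$ is a smooth closed connected oriented $4$-manifold with $b^+(M)>1$, and homology classes are identified with their Poincar\'e duals.

\subsection{A genus bound}
We begin by recording the effect of a blow-up. Recall that, up to sign, $D^w_M$ depends only on $w$ modulo $2$.

\begin{lemma}\label{L:blowup}
Let $\hat M$ be the blow-up of $M$ with exceptional class $E$, let $h\in H_2(M)$, and let $\hat w$ be either $w$ or $w+E$. Then $D^w_M$ vanishes on $\C[x,h]$ if and only if $D^{\hat w}_{\hat M}$ vanishes on $\C[x,h-E]$.
\end{lemma}

\begin{proof}
The blow-up formula of Fintushel and Stern \cite{fs} (see also \cite{munoz:basic} for $b_1>0$) states that
\[
D^{\hat w}_{\hat M}\left(x^k\exp(s(h-E))\right)=\pm D^w_M\left(x^k\,B(x,s)\exp(sh)\right)
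\]
for a universal series $B\in\C[x][[s]]$. This series has the form $1+O(s)$ if $\hat w=w$, and $s+O(s^2)$ if $\hat w=w+E$. In either case it is a unit times a power of $s$, and the lemma follows.
\end{proof}

Next, let $\Sigma\subset M$ be a connected surface of genus $g\ge2$ and self-intersection zero, with $w\cdot\Sigma$ odd. The invariants $D^w_M$ and $D^{w+\Sigma}_M$ are supported in different degrees modulo $8$; denote their sum by $\mathbf D_M$. Mu\~noz \cite{munoz:ring} describes the relevant Floer homology $I_g$ of $S^1\times\Sigma$. It is a finite dimensional $\A(\Sigma)$ module with a non-degenerate pairing for which $\Sigma$ is self-adjoint. If $M=M_1\cup M_2$ is split along $S^1\times\Sigma$, and $w$ restricts there to the dual of $S^1$ modulo $2$, then there are relative invariants $\phi(M_1),\phi(M_2)\in I_g$ such that
\begin{equation}\label{E:pairing}
\mathbf D_M(z)=\langle\phi(M_1),z\,\phi(M_2)\rangle,\qquad z\in\A(\Sigma).
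\end{equation}
Write $\phi_0=\phi(D^2\times\Sigma)$. We need the following two facts from \cite{munoz:ring}; for the second, see also \cite[Section 7]{km:sutures}.
\begin{enumerate}
\item[(a)] The space $I_g$ is spanned by the elements $z\,\phi_0$ with $\deg z\le6g-6$.
\item[(b)] The eigenvalues of $\Sigma$ on $I_g$ have modulus at most $2g-2$, and those of modulus $2g-2$ have one-dimensional generalized eigenspaces.
\end{enumerate}

\begin{proposition}\label{P:genus}
Let $h$ be the class of a connected embedded surface in $M$ of genus $g\ge2$ and positive self-intersection. If $D^w_M$ is not identically zero on $\C[x,h]$ for some $w$, then $\chi(M)+\sigma(M)\ge4-4g$.
\end{proposition}

\begin{proof}
Blow up $h\cdot h$ points of the surface to obtain a surface $\Sigma\subset\hat M$ of self-intersection zero. This does not change $\chi+\sigma$. Adding an exceptional class to $w$ if necessary, we may assume that $w\cdot\Sigma$ is odd. By Lemma \ref{L:blowup}, the invariant $\mathbf D_{\hat M}$ is not identically zero on $\C[x,\Sigma]$. By \eqref{E:pairing}, the exterior of $\Sigma$ has a non-zero relative invariant. Now (a) shows that $\mathbf D_{\hat M}(z)\ne0$ for some $z$ of degree at most $6g-6$. Donaldson invariants vanish in degrees less than $d(\hat M)=d(M)$, hence $d(M)\le6g-6$.
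\end{proof}

\subsection{Non-vanishing}
Sivek \cite{sivek} proves the following result. Let $M'$ have $b_1=0$ and $b^+>1$, and let $M'\to S^2$ be a relatively minimal Lefschetz fibration with a section and with fiber $\Sigma$ of genus $g\ge8$. If $w\cdot\Sigma$ is odd, then $D^w_{M'}(\Sigma^n)$ is asymptotic to a non-zero multiple of $(2g-2)^n$ as $n\to\infty$ in the residue class modulo $4$ allowed by the dimension formula. We need the following consequence, with no restriction on $b_1$.

\begin{proposition}\label{P:nonzero}
If $h$ is the class of an integral symplectic form on $M$, then $D^w_M$ is not identically zero on $\C[x,h]$ for some $w$.
\end{proposition}

\begin{proof}
By Donaldson \cite{donaldson:pencils}, a blow-up $\hat M$ of $M$ is a Lefschetz fibration over $S^2$ with fiber class $\Sigma=kh-\sum E_i$, in which the exceptional spheres are sections. For a suitable large $k$, the genus $g$ is at least $8$ and all fibers are irreducible \cite{smith}.

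Form the fiber sum $M'=M_1\cup M_2$ of $\hat M$ with the standard hyperelliptic Lefschetz fibration of genus $g$, where $M_1$ is the exterior of a regular fiber in $\hat M$. Choose the gluing so that $E_1$ joins up with a section of the second summand, and let $w$ be the class of the resulting section. The vanishing cycles of the second summand span $H_1(\Sigma)$, so $b_1(M')=0$. Also, $b^+(M')\ge b^+(M)>1$. Thus Sivek's theorem applies to $M'$.

Comparing its growth rate with \eqref{E:pairing}, we see that $\phi(M_1)$ has a non-zero component in a generalized eigenspace of $\Sigma$ whose eigenvalue has modulus $2g-2$. By (b), this eigenspace is a line. The projection onto it is given by a polynomial $p(\Sigma)$, and $p(\Sigma)\,\phi_0\neq0$ because $\phi_0$ generates $I_g$ by (a). Since $\Sigma$ is self-adjoint, the pairing is non-degenerate on this line. Therefore, with $w=E_1$ on $\hat M$,
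\[
\mathbf D_{\hat M}(p(\Sigma))=\langle p(\Sigma)\,\phi(M_1),\,p(\Sigma)\,\phi_0\rangle\neq0 .
\]
One of the two summands of $\mathbf D_{\hat M}$ is thus non-zero on $\C[x,\Sigma]$. Applying Lemma \ref{L:blowup} to each $E_i$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T:three}}
Since $\chi+\sigma$ is multiplicative in finite covers, we may assume that the hypothesis holds on $X$ itself. Let $\xi_1,\dots,\xi_b$ be a basis of $H^1(X;\Z)$. The image of the cup product is a rational subspace and non-degeneracy of $\omega$ is an open condition. After perturbing and rescaling $\omega$, we may therefore write
\[
[\omega]=\sum_{l=1}^r\ \xi_{i_l}\cup\xi_{j_l},\qquad i_l\ne j_l,
\]
with repeated terms allowed. Since $[\omega]^2>0$, some four of the $\xi_i$ have a non-zero product. Their six pairwise products span a sum of three hyperbolic planes, hence $b^+(X)\ge3$.

Represent the $\xi_i$ by smooth maps $f_i:X\to\R/\Z$. For each $l$, let $R_l$ be a level set of $(f_{i_l},f_{j_l})$, oriented so that it is dual to $\xi_{i_l}\cup\xi_{j_l}$. For generic levels, the $R_l$ are embedded surfaces which meet only in transverse double points. For $N\ge1$, consider the connected cover of $X$ of degree $N^b$,
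\[
X_N=\{\,(q,s)\in X\times(\R/\Z)^b\ \mid\ f_i(q)=Ns_i\ \text{ for all } i\,\}.
\]
The pull-back of $\xi_i$ to $X_N$ is $N[ds_i]$. Hence the pull-back of $N^{-2}\omega$ is a symplectic form in the integral class
\[
h_N=\sum_{l=1}^r\ [ds_{i_l}]\cup[ds_{j_l}].
\]

The preimage of $R_l$ in $X_N$ is the disjoint union of $N^2$ level sets of $(s_{i_l},s_{j_l})$. Each of them is dual to $[ds_{i_l}]\cup[ds_{j_l}]$ and covers $R_l$ with degree $N^{b-2}$. Choose one such level set for every $l$. Together they form an immersed surface representing $h_N$, whose Euler characteristic, number of components, and number of double points are all $O(N^{b-2})$. Resolving the double points and adding tubes, we obtain a connected embedded representative of $h_N$ of genus $g_N\ge2$ with $g_N=O(N^{b-2})$.

Since $b^+(X_N)\ge3$, Propositions \ref{P:genus} and \ref{P:nonzero} apply to $X_N$ and give
\[
N^b\,(\chi(X)+\sigma(X))=\chi(X_N)+\sigma(X_N)\ \ge\ 4-4g_N .
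\]
The theorem follows by dividing by $N^b$ and letting $N\to\infty$. \qed


\section{Discussion and examples}
Theorems \ref{T:one} and \ref{T:two} concern one cover at a time. The covers can be combined whenever the Donaldson series has the form
\begin{equation}\label{E:series}
D^w_X\left((1+x/2)\exp h\right)=\exp(h\cdot h/2)\ \sum_K a_K\exp(K\cdot h),
\end{equation}
where the sum is over finitely many $K\in H^2(X;\Z)$ and the $a_K$ are constants. This is the form found by Kronheimer and Mrowka \cite{km:structure} for manifolds of simple type with $b_1=0$, and by Mu\~noz \cite{munoz:basic} for manifolds of strong simple type with $b_1>0$. Let $L\subset H_2(X)$ be dual to the span of all cup products of degree one classes.

\begin{proposition}\label{P:span}
Let $w$ be admissible for some $\xi$, and assume that the series below have the form \eqref{E:series}. If $\chi(X)+\sigma(X)<0$, the Donaldson series of $X$ vanishes on $L$. If $\chi(X)+\sigma(X)=0$, the Donaldson series of $X$ and of a cork twist $X'$ agree on $L$.
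\end{proposition}

\begin{proof}
Restrict the series of $X$, or the difference of the two series, to $L$ and divide by $\exp(h\cdot h/2)$. The result is a sum $\sum c_j\exp\lambda_j$ with distinct linear forms $\lambda_j$ on $L$. The bilinear forms $\lambda_j(\xi'\cup\eta)$ are then distinct, so they take distinct values at some integral pair $(\xi',\eta)$ with $\xi'\equiv\xi\pmod 2$. Dividing $\xi'$ by an odd integer, we may assume that it is primitive, and $w$ is then admissible for $\xi'$. By Theorem \ref{T:one} or \ref{T:two}, our sum vanishes on the line spanned by the dual of $\xi'\cup\eta$. Exponentials with distinct exponents are linearly independent, hence all the $c_j$ are zero.
\end{proof}

When $H^2(X)$ is spanned by cup products, as it is for $T^4$ and for $T^2\times\Sigma$ with $\Sigma$ of positive genus, Proposition \ref{P:span} applies to the entire series.

\begin{example}\label{E:product}
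Let $X=S^1\times Y$ with $b_1(Y)>1$, and let $\xi$ come from the circle. Then $H_*(\tilde X)$ is a torsion module and $T(\xi)=H_2(Y)$. Suppose that $Y$ fibers over the circle with fiber $F$ of genus $g\ge2$, and that $w$ is pulled back from $Y$ with $w\cdot F$ odd. According to \cite[Section 7]{km:sutures}, the eigenvalues of $F$ on $I(Y)$ of largest modulus are the four numbers $i^r(2g-2)$, and they are simple. Their eigenspaces have the same parity, because they are permuted by the automorphism acting by $\exp(\pi ik/4)$ in degree $k \pmod 8$. By \eqref{E:trace}, the number $D^w_X(F^{4k})$, which counts instantons of charge $k$, is asymptotic to $\pm4c\,(2g-2)^{4k}$. Theorem \ref{T:two} says that no cork twist of $X$ can change any of these numbers.
\end{example}

\begin{example}
Let $X$ be the connected sum of $T^4$ with $k\ge1$ copies of $S^1\times S^3$, so that $d(X)=3k$. In terms of a basis of $H^1(T^4;\Z)$, take $\xi=\xi_1$ and $w=\xi_3\cup\xi_4$. Let $u$ be the product of the $k$ circle factors. It has degree $3k$ and is supported away from a cross-section. The moduli space of flat connections on $X$ is the product of the finite moduli space for $T^4$ with $SU(2)^k$, and $u$ defines a non-zero top degree class on $SU(2)^k$. Hence $D^w_X(u)$ is a non-zero multiple of $D^w_{T^4}(1)=\pm2c$. The bound on the degree of $u$ in Theorem \ref{T:one} is therefore sharp.

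The same manifolds have $\chi+\sigma=-2k$ and carry the class $\xi_1\cup\xi_2+\xi_3\cup\xi_4$ of positive square. Thus Theorem \ref{T:three} is not a formal consequence of its hypothesis on the cohomology ring.
\end{example}

\begin{example}
The hypothesis of Theorem \ref{T:three} holds for every closed symplectic $4$-manifold which immerses symplectically in a torus of any dimension. It also holds if $\omega$ vanishes on $\pi_2(X)$ and $H^2(\pi_1(X);\R)$ is spanned by cup products, because $[\omega]$ is then pulled back from the fundamental group. This covers, for instance, all symplectically aspherical $4$-manifolds whose fundamental group is a right-angled Artin group. Equality in Theorem \ref{T:three} is attained by the products $T^2\times\Sigma$ with $\Sigma$ of positive genus, whose first Betti numbers are arbitrarily large.
\end{example}


\end{document}
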